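# Countable dense homogeneous products of filters: a solution to a question of Hrušák

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a product of $\kappa$ filters on $\omega$ is countable dense homogeneous if and only if $\kappa<\mathfrak p$ and every factor is a non-meager P-filter. This proves a conjecture of Medini and answers a question of Hrušák. Every other separable product of filters has at least $\mathfrak c$ types of countable dense subsets. The same dichotomy holds for the associated function spaces. The method also yields, in ZFC, an incomplete pre-Hilbert space that is countable dense homogeneous, answering a question of Dobrowolski, Krupski and Marciszewski.

## 1. Introduction

Spaces are Tychonoff. Filters are proper filters on $\omega$ containing the cofinite sets, regarded as subspaces of $2^\omega$. A filter $\mathcal F$ is a *P-filter* if every countable subfamily has a pseudointersection in $\mathcal F$. The space $N_{\mathcal F}$ is $\omega\cup\{\infty\}$, where the points of $\omega$ are isolated and the neighborhoods of $\infty$ are the sets $z\cup\{\infty\}$ with $z\in\mathcal F$.

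Two countable dense subsets of $X$ have the same *type* if some homeomorphism of $X$ maps one onto the other. A separable space is *countable dense homogeneous* (CDH) if there is only one type.

### Previous results

Hernández-Gutiérrez and Hrušák [8] proved that $\mathcal F$ and $\mathcal F^\omega$ are CDH when $\mathcal F$ is a non-meager P-filter. Kunen, Medini and Zdomskyy [11] proved that every CDH filter is a non-meager P-filter. Hernández-Gutiérrez [7] obtained the same characterization for $C_p(N_{\mathcal F})$.

Steprāns and Zhou [17] showed that $2^\kappa$ and $\mathbb R^\kappa$ are CDH for $\kappa<\mathfrak p$ (see [7] for a corrected proof). Hrušák and Zamora Avilés [10] showed that this bound is sharp. Medini and Steprāns [16] extended the positive results to many products of Polish spaces. Their theorem does not apply to filters, which are never Polish.

Hrušák asked for which $\kappa$ and $\mathcal F$ the power $\mathcal F^\kappa$ is CDH [7, Question 7.1]. The best previous result is due to Medini [14, Theorem 5.1]: *if $\prod_{\alpha<\kappa}\mathcal F_\alpha$ is CDH, then $\kappa<\mathfrak p$ and each $\mathcal F_\alpha$ is a non-meager P-filter.* He conjectured the converse [14, Conjecture 1.3], which was known only for countable $\kappa$.

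As for the number of types, it is shown in [11] that a meager filter has $\mathfrak c$ types, and that under $\mathfrak u<\mathfrak g$ so does every non-CDH filter. That paper leaves open whether ZFC proves the existence of even one non-meager filter with $\mathfrak c$ types.

### New results

All results are proved in ZFC.

**Theorem A.** *Let $\kappa\geq1$ be a cardinal and let $\mathcal F_\alpha$ be filters for $\alpha<\kappa$. Let*
$$X=\prod_{\alpha<\kappa}\mathcal F_\alpha\qquad\text{or}\qquad X=\prod_{\alpha<\kappa}C_p(N_{\mathcal F_\alpha}).$$

*(a) If $\kappa<\mathfrak p$ and each $\mathcal F_\alpha$ is a non-meager P-filter, then $X$ is CDH.*

*(b) Otherwise, either $\kappa>\mathfrak c$ and $X$ is not separable, or $X$ has at least $\mathfrak c$ types of countable dense subsets.*

Part (a) proves Medini's conjecture and completes the answer to Hrušák's question. Part (b) strengthens Medini's theorem, and its proof does not use that theorem. For $\kappa=1$, it removes the hypothesis $\mathfrak u<\mathfrak g$ from the result of [11]. In particular, every ultrafilter that is not a P-point has $\mathfrak c$ types.

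Part (a) follows from a theorem that requires no product structure. A topological group is *non-archimedean* if its open subgroups form a base at the identity. *Tameness*, defined in Section 3, is a Ramsey-type variant of the Miller property of [11].

**Theorem B.** *Let $G$ be a tame non-archimedean group or a convexly tame real locally convex space. If $G$ is separable and has character less than $\mathfrak p$, then $G$ is CDH.*

It is not known whether ZFC proves that non-meager P-filters exist. Accordingly, Dobrowolski, Krupski and Marciszewski asked whether there is, in ZFC, a CDH topological vector space that is not Polish [4, Question 1.2]. Our main lemma answers this too.

**Theorem C.** *There is a proper dense linear subspace of $\ell^2$ that is CDH. This subspace is not Polish.*

### Standard facts

A space is *crowded* if it is nonempty and has no isolated points. The cardinal $\mathfrak p$ is the least size of a family of subsets of $\omega$ that has infinite finite intersections but no infinite pseudointersection. We use the following facts.

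* **(F1)** We have $\omega_1\le\mathfrak p\le\mathfrak b$ [2]. In a space of character less than $\mathfrak p$, each point in the closure of a countable set $A$ is the limit of a sequence from $A$. (For a point outside $A$, take a pseudointersection of the traces of its basic neighborhoods on $A$.)
* **(F2)** A product of separable spaces, each with at least two points, is separable if and only if there are at most $\mathfrak c$ factors [5, 2.3.16 and 2.3.F].
* **(F3)** A filter is non-meager if and only if, for every partition of $\omega$ into nonempty finite sets, some member of the filter misses infinitely many pieces (Talagrand [18]).
* **(F4)** A filter that is not a non-meager P-filter contains a closed copy of $\mathbb Q$ (Marciszewski [12]; see also the proof of [11, Theorem 10]).
* **(F5)** There are $\mathfrak c$ pairwise non-homeomorphic nonempty subspaces of $\mathbb Q$ [13]. Every countable crowded metrizable space is homeomorphic to $\mathbb Q$ (Sierpiński).

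## 2. A back-and-forth lemma

We treat two settings together.

* **(N)** $G$ is a non-archimedean group and $H$ is a subgroup. A *basic neighborhood* is an open subgroup. Put $S(a)=\{1,a\}$.
* **(L)** $G$ is a real locally convex space and $H$ is a linear subspace. A *basic neighborhood* is an open, convex, symmetric neighborhood of $0$. Put $S(a)=\{\lambda a:0\le\lambda\le1\}$.

Arguments common to both settings are written multiplicatively. Note that $S(a)^{-1}=S(a^{-1})$. If $a$ belongs to $H$, or to a basic neighborhood, then so does every element of $S(a)$.

Give $G$ the right uniformity, with entourages $\{(x,y):xy^{-1}\in V\}$. Let $\Gamma$ be the group of bijections $f:G\to G$ such that $f$ and its inverse are uniformly continuous.

**Lemma 2.1.** *Let $F\subseteq G$ be finite and let $p\in G\setminus F$. There is a basic neighborhood $W$ such that for each $a\in W$ some $f_a\in\Gamma$ fixes $F$ pointwise and satisfies*
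$$f_a(p)=ap,\qquad f_a(x)\in S(a)x\quad\text{for all }x\in G.$$

*Proof.* In setting (N), choose an open subgroup $W$ with $Wp\cap F=\varnothing$. Put $f_a(x)=ax$ for $x\in Wp$, and $f_a(x)=x$ otherwise. The inverse of $f_a$ is $f_{a^{-1}}$. If $xy^{-1}\in W$, then $f_a(x)f_a(y)^{-1}$ equals $xy^{-1}$ or $axy^{-1}a^{-1}$. Hence $f_a$ is uniformly continuous.

In setting (L), choose a continuous seminorm $q$ with $q(x-p)\ge1$ for $x\in F$. Put
$$W=\{a:q(a)<1/2\},\qquad \varphi(x)=\max\{0,1-q(x-p)\},\qquad f_a(x)=x+\varphi(x)a.$$
For each $y\in G$, the map $\lambda\mapsto\varphi(y-\lambda a)$ is a $\frac12$-contraction of $[0,1]$. Let $\tau(y)$ be its unique fixed point. Then $f_a$ is a bijection with inverse $y\mapsto y-\tau(y)a$. Both maps are uniformly continuous, because
$$|\varphi(y)-\varphi(y')|\le q(y-y'),\qquad |\tau(y)-\tau(y')|\le2q(y-y').\qquad\square$$

Building a homeomorphism as a limit of small adjustments is classical [1], and control of its displacement is used for filters in [15, 8, 7]. The next lemma records all runs of such a construction in a single countable tree. The run can then be chosen afterwards.

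For a tree $T\subseteq H^{<\omega}$ and $t\in T$, write $\operatorname{succ}(t)=\{a:t^\frown a\in T\}$.

**Lemma 2.2.** *Let $D,E\subseteq H$ be countable and dense in $G$. There are a nonempty countable tree $T\subseteq H^{<\omega}$ and basic neighborhoods $W(t,V)$, for $t\in T$ and basic $V$, with the following properties.*

*(1) Each $\operatorname{succ}(t)$ is a dense subset of an open neighborhood of $1$.*

*(2) Let $(a_i)_{i<\omega}$ be a branch of $T$, and put $t_i=(a_0,\dots,a_{i-1})$. Suppose that:*

* *(i) for each $V$ in some base at $1$ consisting of basic neighborhoods, $a_i\in W(t_i,V)$ for all but finitely many $i$;*
* *(ii) some compact $C\subseteq G$ contains $S(a_i)\cdots S(a_0)$ for every $i$.*

*Then there is a homeomorphism $h$ of $G$ with $h[D]=E$ and $h(x)\in Cx$ for all $x$.*

*Proof.* Write $D=\{d_i:i<\omega\}$ and $E=\{e_i:i<\omega\}$. Along with $T$, we construct $h_t\in\Gamma$ and finite sets $P_t\subseteq D$ with $h_t[P_t]\subseteq E$. Start with $h_\varnothing=\mathrm{id}$ and $P_\varnothing=\varnothing$. At each step we will have $P_t\subseteq P_{t^\frown a}$ and
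$$h_{t^\frown a}=f\circ h_t,\quad\text{where } f\in\Gamma\text{ fixes }h_t[P_t]\text{ pointwise and }f(x)\in S(a)x\text{ for all }x.\tag{2.1}$$
In particular, $h_t[H]\subseteq H$. Given $t$, put $F=h_t[P_t]$.

*Forth.* Suppose $|t|=2i$ and $d_i\notin P_t$. Apply Lemma 2.1 to $F$ and $p=h_t(d_i)$. Let $\operatorname{succ}(t)=W\cap Ep^{-1}$. For $a$ in this set, put
$$h_{t^\frown a}=f_a\circ h_t,\qquad P_{t^\frown a}=P_t\cup\{d_i\}.$$

*Back.* Suppose $|t|=2i+1$ and $e_i\notin F$. Apply Lemma 2.1 to $F$ and $p=e_i$. Let
$$\operatorname{succ}(t)=W\cap\{p\,(h_t(d))^{-1}:d\in D\}.$$
For $a=p\,(h_t(d))^{-1}$ in this set, let $f$ be the inverse of $f_{a^{-1}}$. Then $f(h_t(d))=e_i$, and $f(x)\in S(a)x$ for all $x$. Put $h_{t^\frown a}=f\circ h_t$ and $P_{t^\frown a}=P_t\cup\{d\}$.

In the remaining cases, let $\operatorname{succ}(t)=D$ and leave $h_t$ and $P_t$ unchanged. This defines $T$, and (1) holds.

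Let $k_t$ be the inverse function of $h_t$. For basic $V$, put $V_i=V$ in setting (N) and $V_i=2^{-i-1}V$ in setting (L). In both settings, $V_j\cdots V_{i+1}V_i\subseteq V$ for $j\geq i$. Choose a basic neighborhood $W(t,V)\subseteq V_{|t|}$ such that
$$x\in W(t,V)\,y\quad\Longrightarrow\quad k_t(x)\in V_{|t|}\,k_t(y).$$
The inverse of the map $f$ in (2.1) sends each $x$ into $S(a^{-1})x$. So for $a\in\operatorname{succ}(t)\cap W(t,V)$ and all $x\in G$,
$$h_{t^\frown a}(x)\in V_{|t|}\,h_t(x),\qquad k_{t^\frown a}(x)\in V_{|t|}\,k_t(x).\tag{2.2}$$

Now take a branch as in (2), and write $h_i=h_{t_i}$ and $k_i=k_{t_i}$. By (i) and (2.2), both sequences of maps are uniformly Cauchy. By (ii) and (2.1), we have $h_i(x)\in Cx$ and $k_i(x)\in C^{-1}x$. A Cauchy sequence in a compact set converges. Therefore $h_i$ and $k_i$ converge uniformly to continuous maps $h,k:G\to G$, and $h(x)\in Cx$.

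Uniform convergence and continuity give $h(k(x))=\lim_i h_i(k_i(x))=x$. Similarly, $k(h(x))=x$. Thus $h$ is a homeomorphism.

Finally, $h$ agrees with $h_i$ on $P_{t_i}$. Since $d_i\in P_{t_{2i+1}}$ and $e_i\in h_{2i+2}[P_{t_{2i+2}}]$, we have $h[D]=E$. $\square$

## 3. Tameness

A *convergent system* in a space $Y$ is a family $(K_s)_{s\in[\omega]^{<\omega}}$ of nonempty finite subsets of $Y$ such that, for every $s$, each open set containing $K_s$ contains $K_{s\cup\{n\}}$ for all but finitely many $n$. For $B\subseteq\omega$, put
$$K[B]=\bigcup\{K_s:s\in[B]^{<\omega}\}.$$

A subspace $Y$ of $X$ is *tame in $X$* if, for every convergent system in $Y$, there is an infinite $B$ such that $K[B]$ lies in a compact subset of $X$. If $X$ is locally convex and the compact set can always be chosen convex, then $Y$ is *convexly tame in $X$*. A space is *(convexly) tame* if it is (convexly) tame in itself.

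**Lemma 3.1.** *Let $\kappa<\mathfrak p$. If $Y_\alpha$ is tame in $X_\alpha$ for every $\alpha<\kappa$, then $\prod_\alpha Y_\alpha$ is tame in $\prod_\alpha X_\alpha$. The same holds for convex tameness.*

*Proof.* Call a set *small* if it lies in a compact (respectively, compact convex) subset of the ambient space. Let $(K_s)$ be a convergent system in $\prod_\alpha Y_\alpha$. Its projection $(K^\alpha_s)$ to each $Y_\alpha$ is a convergent system. As usual, $m=\{0,\dots,m-1\}$.

*Claim. For every $\alpha$ and every infinite $A\subseteq\omega$, there is an infinite $B\subseteq A$ such that $K^\alpha[B\cup m]$ is small for all $m<\omega$.*

First fix $m$, and let $e:\omega\to A$ be the increasing enumeration. The sets
$$L_s=\bigcup_{r\subseteq m}K^\alpha_{r\cup e[s]}$$
form a convergent system in $Y_\alpha$, and $L[B']=K^\alpha[e[B']\cup m]$. Hence there is an infinite $A'\subseteq A$ for which $K^\alpha[A'\cup m]$ is small.

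Applying this repeatedly, choose infinite sets $A=A_0\supseteq A_1\supseteq\cdots$ and numbers $b_0<b_1<\cdots$ such that $b_i\in A_i$ and $K^\alpha[A_{i+1}\cup(b_i+1)]$ is small. Put $B=\{b_i:i<\omega\}$. If $m\le b_i$, then $B\cup m\subseteq A_{i+1}\cup(b_i+1)$. This proves the claim.

Since $\kappa<\mathfrak p$, we can recursively choose a $\subseteq^*$-decreasing sequence $(B_\alpha)_{\alpha<\kappa}$ such that $B_\alpha$ satisfies the claim for $\alpha$. Let $B$ be an infinite pseudointersection of this sequence. For each $\alpha$ there is $m$ with $B\subseteq B_\alpha\cup m$, so $K^\alpha[B]$ is small. By Tychonoff's theorem, $K[B]$ is small. $\square$

**Lemma 3.2.** *Complete metric spaces are tame. Banach spaces are convexly tame.*

*Proof.* Given a convergent system, choose $n_0<n_1<\cdots$ such that $K_{s\cup\{n_i\}}$ lies within distance $2^{-i}$ of $K_s$ for all $s\subseteq N_i:=\{n_j:j<i\}$. Put $B=\{n_i:i<\omega\}$. For every $i$, the set $K[B]$ lies within distance $2^{1-i}$ of the finite set $K[N_i]$. It is therefore totally bounded, so its closure is compact. In a Banach space, the closed convex hull of a compact set is compact. $\square$

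For a filter $\mathcal F$, define subspaces of $\mathbb R^\omega$ by
$$c_{\mathcal F}=\{x:\{k:|x(k)|<\varepsilon\}\in\mathcal F\text{ for all }\varepsilon>0\},\qquad \mathcal F^*=c_{\mathcal F}\cap\{0,1\}^\omega.$$
The space $c_{\mathcal F}$ is locally convex. Subtracting the value at $\infty$ shows that $C_p(N_{\mathcal F})\cong c_{\mathcal F}\times\mathbb R$.

The set $\mathcal F^*$ is the dual ideal of $\mathcal F$. It is closed in $c_{\mathcal F}$, it is homeomorphic to $\mathcal F$ by complementation, and it is a non-archimedean group under addition modulo $2$.

Let $c_{00}$ denote the finitely supported real sequences. The use of (F3) in the next lemma is modeled on [11, Lemma 7], which develops an argument of Miller.

**Lemma 3.3.** *Let $\mathcal F$ be a non-meager filter.*

*(a) The set $c_{00}$ is convexly tame in $c_{\mathcal F}$, and $c_{00}\cap\{0,1\}^\omega$ is tame in $\mathcal F^*$.*

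*(b) If $\mathcal F$ is a P-filter, then $c_{\mathcal F}$ is convexly tame and $\mathcal F^*$ is tame.*

*Proof.* Since $\mathcal F^*$ is closed in $c_{\mathcal F}$, it suffices to prove the assertions about $c_{\mathcal F}$. Let $(K_s)$ be a convergent system in $c_{00}$ in case (a), or in $c_{\mathcal F}$ in case (b). Put
$$u_s(k)=\max\{|x(k)|:x\in K_s\}.$$
By convergence of the system, $\limsup_n u_{s\cup\{n\}}(k)\le u_s(k)$ for all $s$ and $k$.

There is $v\in\mathcal F$ such that, for every $s$, we have $u_s(k)\to0$ as $k\to\infty$ in $v$. In case (a), take $v=\omega$. In case (b), take a pseudointersection in $\mathcal F$ of the countably many sets $\{k:u_s(k)<2^{-m}\}$.

Put $k_0=0$. Recursively choose $n_i$ and then $k_{i+1}$, both sequences strictly increasing, so that with $N_i=\{n_j:j<i\}$ we have
$$u_{s\cup\{n_i\}}(k)\le u_s(k)+2^{-i}\qquad\text{for }s\subseteq N_i,\ k<k_i,\tag{3.1}$$
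$$u_s(k)\le2^{-i-1}\qquad\text{for }s\subseteq N_{i+1},\ k\in v,\ k\ge k_{i+1}.\tag{3.2}$$
By (F3), there are $z\in\mathcal F$ and an infinite $I\subseteq\omega$ such that $z\cap[k_i,k_{i+1})=\varnothing$ for $i\in I$. We may assume $z\subseteq v$. Put
$$B=\{n_i:i\in I\},\qquad w(k)=\sup\{u_s(k):s\in[B]^{<\omega}\}.$$

Let $k\in[k_j,k_{j+1})$ and $s\in[B]^{<\omega}$. Remove from $s$ the elements $n_i$ with $i>j$, starting with the largest. By (3.1),
$$u_s(k)\le u_{s\cap N_{j+1}}(k)+2^{-j}.$$
Thus $w(k)$ is finite. If moreover $k\in z$ and $j\ge1$, then $n_j\notin B$, so $s\cap N_{j+1}\subseteq N_j$. In that case (3.2) gives $w(k)\le2^{1-j}$.

Hence $w\in c_{\mathcal F}$. The box $\prod_k[-w(k),w(k)]$ is then a compact convex subset of $c_{\mathcal F}$ containing $K[B]$. $\square$

## 4. Proofs of Theorem B and Theorem A(a)

*Proof of Theorem B.* Let $D,E$ be countable dense subsets of $G$. Apply Lemma 2.2 with $H=G$. By (F1), for each $t\in T$ there is a sequence $(a(t,n))_{n<\omega}$ in $\operatorname{succ}(t)$ converging to $1$.

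Define $t(s)\in T$ and finite sets $K_s\subseteq G$ for $s\in[\omega]^{<\omega}$. Start with $t(\varnothing)=\varnothing$ and $K_\varnothing=\{1\}$. If $n$ exceeds every element of $s$, put
$$t(s\cup\{n\})=t(s)^\frown a(t(s),n),\qquad K_{s\cup\{n\}}=K_s\cup a(t(s),n)K_s.$$
Then $(K_s)$ is a convergent system. Choose an infinite $B$ and a compact set $C\supseteq K[B]$, with $C$ convex in setting (L).

Let $\mathcal V$ be a base at $1$ consisting of fewer than $\mathfrak p$ basic neighborhoods. For $V\in\mathcal V$, choose $g_V:T\to\omega$ such that $a(t,n)\in W(t,V)$ whenever $n\ge g_V(t)$. Since $T$ is countable and $|\mathcal V|<\mathfrak b$, there is $g:T\to\omega$ that dominates each $g_V$ at all but finitely many nodes.

Choose $n_0<n_1<\cdots$ in $B$ with $n_i\ge g(t(s_i))$, where $s_i=\{n_j:j<i\}$. The elements $a_i=a(t(s_i),n_i)$ form a branch of $T$ satisfying condition (i) of Lemma 2.2.

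The set $S(a_i)\cdots S(a_0)$ equals $K_{s_{i+1}}$ in setting (N), and equals the convex hull of $K_{s_{i+1}}$ in setting (L). In either case it lies in $C$, so condition (ii) holds. Lemma 2.2 now gives a homeomorphism of $G$ mapping $D$ onto $E$. $\square$

*Proof of Theorem A(a).* By Lemmas 3.1–3.3, the product $\prod_\alpha\mathcal F_\alpha^*$ is a tame non-archimedean group, and $\prod_\alpha(c_{\mathcal F_\alpha}\times\mathbb R)$ is a convexly tame locally convex space. Both are separable by (F2), and both have character at most $\max\{\kappa,\omega\}<\mathfrak p$. Apply Theorem B. $\square$

Theorem B also applies to spaces that are not given as products.

**Corollary 4.1.** *Every separable closed subgroup of a product of fewer than $\mathfrak p$ non-archimedean Polish groups is CDH. So is every separable closed linear subspace of a product of fewer than $\mathfrak p$ Banach spaces.*

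*Proof.* Tameness passes to closed subspaces, and convex tameness passes to closed linear subspaces. Apply Lemmas 3.1 and 3.2 and Theorem B. $\square$

## 5. Proof of Theorem A(b)

In each of the next three lemmas, we assign a countable dense set $D_A$ to every nonempty $A\subseteq\mathbb Q$. We then recover $A$, up to homeomorphism, from the type of $D_A$. By (F5), this gives at least $\mathfrak c$ types.

This coding strategy is due to Hrušák and van Mill [9]; see also [11, Section 4]. The auxiliary dense sets in Lemmas 5.2 and 5.3 adapt ideas from [6] and [10], respectively.

**Lemma 5.1.** *Suppose $X$ has character less than $\mathfrak p$, contains a closed copy $Q$ of $\mathbb Q$, and has a countable dense subset $D_0$ that is tame in $X$. Then $X$ has at least $\mathfrak c$ types.*

*Proof.* We first show:

$(*)$ No countable closed subset of $X$ contains a crowded subset of $D_0$.

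Let $R\subseteq D_0$ be crowded. By (F1), choose $x_s\in R$ for $s\in[\omega]^{<\omega}$ so that the points $x_{s\cup\{n\}}$, for $n$ above all elements of $s$, differ from $x_s$ and converge to $x_s$. By tameness, there is an infinite $B$ such that $\{x_s:s\in[B]^{<\omega}\}$ has compact closure. This set is crowded, and compact crowded spaces are uncountable. So $\overline R$ is uncountable, which proves $(*)$.

It follows that $Q$ is nowhere dense, since otherwise $D_0\cap\operatorname{int}Q$ would be crowded. Identify $Q$ with $\mathbb Q^2$ and put
$$D_A=(D_0\cup Q)\setminus(A\times\{0\}).$$
This set is dense because it contains $D_0\setminus Q$.

For $D\subseteq X$, let $\Phi(D)$ be the closure of the union of all crowded subsets of $D$ that are closed in $X$. Let $R\subseteq D_A$ be crowded and closed in $X$. Then $R\setminus Q$ is open in $R$ and contained in $D_0$, so it is empty by $(*)$. Hence $\Phi(D_A)\subseteq Q$. The sets $\mathbb Q\times\{r\}$ with $r\ne0$ show that equality holds.

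Thus $\Phi(D_A)\setminus D_A=A\times\{0\}$. Since $\Phi$ commutes with homeomorphisms of $X$, the type of $D_A$ determines $A$ up to homeomorphism. $\square$

**Lemma 5.2.** *Let $X=Y\times Z$, where $Y$ is separable, metrizable and meager in itself, and $Z$ is separable. If $X$ contains a closed copy of $\mathbb Q\times2^\omega$, then $X$ has at least $\mathfrak c$ types.*

*Proof.* Write $Y=\bigcup_nY_n$ as an increasing union of closed nowhere dense sets. Note that $Y$ is crowded. Let $(U_n,z_n)$ enumerate all pairs consisting of a nonempty member of a countable base of $Y$ and a member of a countable dense subset of $Z$. Choose distinct points $y_n\in U_n\setminus Y_n$. Then $D_0=\{(y_n,z_n):n<\omega\}$ is dense in $X$. We claim:

$(**)$ No crowded subset of $D_0$ has compact closure.

Suppose $R$ were such a set. The projection to $Y$ is injective on $R$, so its image $R'$ is crowded and has compact closure. By the Baire category theorem, some $Y_m$ contains a nonempty relatively open subset of $\overline{R'}$. Then $Y_m$ contains infinitely many $y_n$, a contradiction.

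Regard $\mathbb Q\times2^\omega$ as a closed subspace of $X$. Let $(q_n)$ list every rational infinitely often. Let $C_n\subseteq2^\omega$ consist of the sequences beginning with $0^n1$, and let $\mathbf 0$ be the zero sequence. Put
$$M_n=\{q_n\}\times C_n,\qquad M=(\mathbb Q\times\{\mathbf0\})\cup\bigcup_nM_n.$$
The set $M$ is closed and nowhere dense in $\mathbb Q\times2^\omega$, hence in $X$. The $M_n$ are compact and open in $M$, and their union is dense in $M$. The points at which $M$ is not locally compact are exactly those of $\mathbb Q\times\{\mathbf0\}$.

Choose countable dense sets $R_n\subseteq M_n$, and put
$$D_A=(D_0\setminus M)\cup\bigcup_nR_n\cup(A\times\{\mathbf0\}).$$
Let $\Psi(D)$ be the closure of the union of all crowded subsets of $D$ with compact closure in $X$. If $R\subseteq D_A$ is such a set, then $R\setminus M$ is empty by $(**)$. Each $R_n$ is such a set, so $\Psi(D_A)=M$.

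Therefore $A\times\{\mathbf0\}$ is the set of points of $D_A\cap\Psi(D_A)$ at which $\Psi(D_A)$ is not locally compact. This description is invariant under homeomorphisms of $X$. $\square$

**Lemma 5.3.** *Let $\mathfrak p\le\kappa\le\mathfrak c$, and let $X_\alpha$ be separable spaces with at least two points, for $\alpha<\kappa$. Then $X=\prod_\alpha X_\alpha$ has $\mathfrak c$ pairwise non-homeomorphic countable dense subspaces.*

*Proof.* In each factor, fix two distinct points and call them $0$ and $1$. Let $\{e_j:j<\omega\}$ be dense in $X$. Choose a family $\{I_\xi:\xi<\mathfrak p\}$ of subsets of $\omega$ with infinite finite intersections and no infinite pseudointersection. After removing a finite set, we may assume $\bigcap_\xi I_\xi=\varnothing$.

Let $P=\{(i,j):j\le i<\omega\}$. Choose distinct coordinates $\alpha(u,\xi)<\kappa$ for $u\in P\cup\{*\}$ and $\xi<\mathfrak p$, all outside some countably infinite set $J\subseteq\kappa$. For $t=(i,j)\in P$, define $d_t\in X$ by
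$$d_t(\alpha)=\begin{cases}1&\text{if }\alpha=\alpha(t,\xi)\text{ for some }\xi,\\0&\text{if }\alpha=\alpha(u,\xi)\text{ with }u\ne t\text{ and }i\notin I_\xi,\\e_j(\alpha)&\text{otherwise.}\end{cases}$$
Given $j$ and finitely many coordinates, choose a sufficiently large $i$ in the intersection of the finitely many relevant $I_\xi$. Then $d_{(i,j)}$ agrees with $e_j$ on those coordinates. So $D_0=\{d_t:t\in P\}$ is dense.

Let $C$ consist of the points with values in $\{0,1\}$ on $J$ and value $1$ elsewhere. This is a Cantor set. It misses $D_0$, because each $d_t$ takes the value $0$ at some coordinate $\alpha(*,\xi)$.

No injective sequence from $D_0$ converges to a point $x\in D_0\cup C$. To see this, choose $u\in P\cup\{*\}$ with $x(\alpha(u,\xi))=1$ for all $\xi$. If the pairs $t_n=(i_n,j_n)\in P$ are distinct, then $\{i_n:n<\omega\}$ is infinite. So there is $\xi$ with $i_n\notin I_\xi$ for infinitely many $n$. Hence $d_{t_n}(\alpha(u,\xi))=0$ for infinitely many $n$, and $d_{t_n}$ does not converge to $x$.

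Given $A$, let $(r_n)$ list every element of $A$ infinitely often. Let $B_A\subseteq C$ be a copy of the subspace
$$(A\times\{0\})\cup\{(r_n,2^{-n}):n<\omega\}$$
of $\mathbb Q^2$, and put $D_A=D_0\cup B_A$. By the previous paragraph, the points of $D_A$ that are limits of injective sequences from $D_A$ are exactly the non-isolated points of $B_A$. These form a copy of $A$. $\square$

*Proof of Theorem A(b).* By (F2) and Lemma 5.3, we may assume $\kappa<\mathfrak p$. Then some $\mathcal F_\alpha$ is not a non-meager P-filter. Write $X=\prod_\alpha X_\alpha$, where $X_\alpha=\mathcal F_\alpha^*$ in the filter case and $X_\alpha=c_{\mathcal F_\alpha}\times\mathbb R$ in the function space case. By (F4), $X$ contains a closed copy of $\mathbb Q$.

*Case 1: every $\mathcal F_\alpha$ is non-meager.* By Lemmas 3.1–3.3, the set $(c_{00}\cap\{0,1\}^\omega)^\kappa$, respectively $(c_{00}\times\mathbb R)^\kappa$, is tame in $X$. It is also separable and dense in $X$. Apply Lemma 5.1 to a countable dense subset of it.

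*Case 2: some $\mathcal F_\beta$ is meager.* By (F3), there is a partition of $\omega$ into finite sets $J_n$ such that each member of $\mathcal F_\beta$ meets all but finitely many $J_n$. The closed sets
$$\{x:\forall n\ge m\ \exists k\in J_n\ |x(k)|\le1/2\},\qquad m<\omega,$$
cover $c_{\mathcal F_\beta}$. Their traces on $c_{\mathcal F_\beta}$ and on $\mathcal F_\beta^*$ are nowhere dense, since we can change any point to be $1$ on a distant $J_n$. Hence $X_\beta$ is meager in itself.

By Lemma 5.2, we are done if $X$ contains a closed copy of $\mathbb Q\times2^\omega$. In the function space case, $c_{\mathcal F_\beta}\times\mathbb R$ contains one. In the filter case there are three possibilities.

* Some $\mathcal F_\alpha^*$ contains an infinite set $u$. Splitting off the coordinates in $u$ shows that $2^u$ is a factor of $X$. Thus $X\cong X\times2^\omega$, and the required copy exists.
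* Every $\mathcal F_\alpha$ is the cofinite filter and $\kappa$ is infinite. Then $X\cong\mathbb Q^\kappa$, and again the copy exists.
* Every $\mathcal F_\alpha$ is the cofinite filter and $\kappa$ is finite. Then $X\cong\mathbb Q^2$, and the dense sets $\mathbb Q^2\setminus(A\times\{0\})$ give $\mathfrak c$ types directly. $\square$

## 6. Proof of Theorem C

We enlarge a subspace of $\ell^2$ in $\mathfrak c$ steps, each time absorbing the displacements of one homeomorphism while omitting a fixed vector. The construction is in the spirit of those of incomplete spaces with many convergent series, such as [3].

Let $(\mathbf e_n)$ be the standard basis of $\ell^2$. Fix $z\in\ell^2\setminus c_{00}$ and an almost disjoint family $\{A_\xi:\xi<\mathfrak c\}$ of infinite subsets of $\omega$. Let $(D_\xi,E_\xi)_{\xi<\mathfrak c}$ list all pairs of countable dense subsets of $\ell^2$, each cofinally often.

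We construct bounded operators $U_\xi:\ell^2(A_\xi)\to\ell^2$ and linear subspaces $L_\xi\subseteq\operatorname{ran}U_\xi$. Write $X_\xi=c_{00}+\sum_{\eta<\xi}L_\eta$ for the algebraic sum. We require:

1. $U_\xi$ differs from the inclusion map by a compact operator.
2. $z\notin X_{\xi+1}$.
3. If $D_\xi\cup E_\xi\subseteq X_\xi$, then some homeomorphism $h$ of $\ell^2$ satisfies $h[D_\xi]=E_\xi$ and $h(x)-x\in L_\xi$ for all $x$.

At stage $\xi$ we have $z\notin X_\xi$ by induction. If $D_\xi\cup E_\xi\not\subseteq X_\xi$, let $U_\xi$ be the inclusion and let $L_\xi=\{0\}$. Otherwise, apply Lemma 2.2 to $D_\xi$ and $E_\xi$, with $G=\ell^2$ and $H=X_\xi$.

**Continuum many candidates for $L_\xi$.** Let $O_m$ be the open ball of radius $2^{-m}$ about $0$. Fix a bijection $\nu$ from the nonempty finite binary sequences onto $A_\xi$.

We define $t_\sigma\in T$ for $\sigma\in2^{<\omega}$, starting with $t_\varnothing=\varnothing$. If $\sigma$ is an immediate successor of $\rho$, choose $0<\varepsilon_\sigma\le2^{-|\sigma|}$ and
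$$a_\sigma\in\operatorname{succ}(t_\rho)\cap\bigcap_{m\le|\sigma|}W(t_\rho,O_m)\quad\text{with}\quad\|\varepsilon_\sigma^{-1}a_\sigma-\mathbf e_{\nu(\sigma)}\|<2^{-\nu(\sigma)}.$$
This is possible by Lemma 2.2(1): take $\varepsilon_\sigma$ small enough, and then approximate $\varepsilon_\sigma\mathbf e_{\nu(\sigma)}$. Put $t_\sigma=t_\rho{}^\frown a_\sigma$.

Define $U_\xi\mathbf e_{\nu(\sigma)}=\varepsilon_\sigma^{-1}a_\sigma$. This gives a Hilbert–Schmidt perturbation of the inclusion, so requirement 1 holds. Also, $U_\xi$ maps finitely supported vectors into $X_\xi$.

For $r\in2^\omega$, put
$$B_r=\{\nu(r{\restriction}i):i\ge1\},\qquad L^r=U_\xi[\ell^2(B_r)].$$
The branch $(a_{r\restriction i})_{i\ge1}$ satisfies condition (i) of Lemma 2.2. It satisfies condition (ii) with the compact set
$$C=U_\xi\Big[\Big\{\sum_{i\ge1}\lambda_i\,\varepsilon_{r\restriction i}\,\mathbf e_{\nu(r\restriction i)}:0\le\lambda_i\le1\Big\}\Big]\subseteq L^r.$$
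Hence every choice $L_\xi=L^r$ satisfies requirement 3.

**Some candidate satisfies requirement 2.** Suppose not. Then for every $r\in2^\omega$ there are $v_r\in\ell^2(B_r)$, a finite set $F_r\subseteq\xi$ and $m_r<\omega$ such that
$$z-U_\xi v_r\in\operatorname{span}\{\mathbf e_n:n<m_r\}+\sum_{\eta\in F_r}L_\eta.$$
Each $v_r$ has infinite support, since $z\notin X_\xi$. The sets $B_r$ are pairwise almost disjoint, so the vectors $v_r$ are linearly independent.

There are fewer than $\mathfrak c$ possible pairs $(F_r,m_r)$, so infinitely many $r$ give the same pair $(F,m)$. Let $Z$ be the span of $z$ and $\{\mathbf e_n:n<m\}$. On the Hilbert direct sum, consider the operator
$$\Lambda:Z\oplus\bigoplus_{\eta\in F\cup\{\xi\}}\ell^2(A_\eta)\to\ell^2,\qquad\Lambda(y,(y_\eta))=y+\sum_\eta U_\eta y_\eta.$$
Each of those infinitely many $v_r$ is the $\xi$-component of a vector in $\ker\Lambda$. Thus $\ker\Lambda$ is infinite-dimensional.

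Choose $N$ such that the sets $A_\eta\setminus N$, for $\eta\in F\cup\{\xi\}$, are pairwise disjoint. The closed subspace $Y=\bigoplus_\eta\ell^2(A_\eta\setminus N)$ has finite codimension in the domain of $\Lambda$. So $Y\cap\ker\Lambda$ is infinite-dimensional.

By requirement 1, the restriction of $\Lambda$ to $Y$ is the sum of an isometry and a compact operator. That compact operator is then isometric on the infinite-dimensional space $Y\cap\ker\Lambda$, which is impossible. Hence some $r$ has $z\notin X_\xi+L^r$, and we put $L_\xi=L^r$.

**Conclusion.** Let $X=\bigcup_{\xi<\mathfrak c}X_\xi$. This is a dense linear subspace of $\ell^2$ that omits $z$. It is not Polish, since otherwise $X$ and $z+X$ would be disjoint dense $G_\delta$ subsets of $\ell^2$.

Let $D,E$ be countable dense subsets of $X$. Since $\operatorname{cf}\mathfrak c>\omega$, there is $\xi$ with $(D,E)=(D_\xi,E_\xi)$ and $D\cup E\subseteq X_\xi$. The homeomorphism $h$ from requirement 3 satisfies $h(x)-x\in X$ for all $x\in\ell^2$. Therefore $h[X]=X$, and its restriction to $X$ maps $D$ onto $E$. $\square$
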